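\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MUP}{\mathit{MUP}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Complex cobordism rings of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_M$ be the toric variety of the Bergman fan of a loopless matroid $M$ of rank $r$. Gandhi and Partida proved that its algebraic cobordism ring is its Chow ring tensored with the Lazard ring $\LL^*$. We extend their theorem to the whole complex cobordism ring of $X_M$, and to every complex oriented cohomology theory. All of these rings are computed from one graded ring spectrum, built from the flags of flats of $M$, by a formula that does not involve the formal group law. We deduce an isomorphism of algebras $MU^*(X_M)\simeq \LL^*\otimes H^*(X_M)$ after inverting the primes less than $r/2$, and hence integrally for $r\leq 4$. We also show that the integral statement is false in every rank $r\geq 9$.
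\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a loopless matroid of rank $r$ on a ground set $E$, and let $X_M$ be the complex toric variety of its Bergman fan. Feichtner and Yuzvinsky computed the Chow ring $\CH^*(X_M)$ and identified it with the cohomology ring of the wonderful variety of any complex realization of $M$ \cite{FY}. This ring is generated by the first Chern classes $h_G$ of line bundles $\mathcal L_G$ indexed by the non-empty flats of $M$ \cite{BES}.

The relations among these Chern classes are unusually insensitive to the cohomology theory. Berget--Eur--Spink--Tseng \cite{BEST} and Larson--Li--Payne--Proudfoot \cite{LLPP} found an \emph{exceptional isomorphism} of rings $K^0(X_M)\simeq\CH^*(X_M)$. Gandhi and Partida \cite[Theorem 1.1]{GP} lifted it to an isomorphism of algebras over the Lazard ring,
\begin{equation}\label{eq:GP}
\LL^*\otimes_\Z\CH^*(X_M)\simeq\Omega^*(X_M),\qquad h_G\mapsto c_1(\mathcal L_G),
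\end{equation}
where $\Omega^*$ is algebraic cobordism. This computes every \emph{free} oriented cohomology theory of $X_M$. An example of Speyer, reproduced in \cite{GP}, shows that no such isomorphism exists for a general smooth toric variety.

Complex cobordism, topological $K$-theory and singular cohomology are not free theories. Since $X_M$ is rarely compact, they contain classes that \eqref{eq:GP} does not see. For example, $X_{U_{2,3}}$ is the complement of three points in $\mathbb P^2$ and has $H^3\simeq\Z^2$. Binder has studied the rational cohomology of $X_M$ \cite{Binder}. Gandhi and Partida ask for an extension to $MU^*(X_M)$, and for a comparison of $MU^*(X_M)\otimes_{\LL^*}\Z$ with $H^*(X_M)$ \cite[Section 5.3]{GP}.

Our first result extends \eqref{eq:GP} to all complex oriented theories. A flag of flats $\sigma$ divides $E$ into a set of blocks $I_\sigma$. Writing $\Sph$ for the sphere spectrum, we define the \emph{Chow spectrum} of $M$ to be the commutative ring spectrum
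\[
\R_M=\Big(\operatorname*{holim}_\sigma\ \Sph[t_i:i\in I_\sigma]\Big)\otimes_{\Sph[t_e\,:\,e\in E]}\Sph .
\]
Polynomial degree gives a grading $\R_M=\bigoplus_w\R_{M,w}$, and $\pi_0\R_M=\CH^*(X_M)$. Each $e\in E$ defines a derivation $\partial_e$ of $\R_M$ (Section \ref{ss:chow}). We order $E$ and write $h_{ef}=h_{\cl\{e,f\}}$.

\begin{theo}\label{intro1}(Theorem \ref{thm:main} and Corollary \ref{cor:untwist})
There is an integer $c$ such that, for every loopless matroid $M$ and every complex oriented cohomology theory $\EE$, there is an isomorphism of graded $\EE^*(\mathrm{pt})$-algebras
\[
\bigoplus_{w}\EE_{2w-*}(\R_{M,w})\simeq \EE^*(X_M),\qquad h_G\mapsto c_1(\mathcal L_G).
\]
Here the product on the left is obtained from the usual product $\mu$ by the formula
\begin{equation}\label{eq:star}
a*b=\mu\Big(\prod_{e<f}\big(1+c\,h_{ef}\,\partial_f\otimes\partial_e\big)(a\otimes b)\Big).
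\end{equation}
If $2$ is invertible in $\EE^*(\mathrm{pt})$, there is such an isomorphism for the product $\mu$ itself.
\end{theo}

Neither the spectra $\R_{M,w}$ nor the product \eqref{eq:star} involves the formal group law of $\EE$. Restricting to the subalgebra generated by $\pi_0\R_M$ recovers \eqref{eq:GP} (Corollary \ref{cor:GP}).

The most direct analogue of \eqref{eq:GP} would be an isomorphism of algebras $\LL^*\otimes H^*(X_M)\simeq MU^*(X_M)$. We prove that it exists away from small primes, and that it does not exist in general.

\begin{theo}\label{intro2}(Theorem \ref{thm:large})
Let $M$ be a loopless matroid of rank $r$, and let $\Lambda=\Z[1/p: p\text{ prime},\ p<r/2]$. There is an isomorphism of graded $\LL^*$-algebras
\[
\LL^*\otimes_\Z H^*(X_M;\Lambda)\simeq MU^*(X_M)\otimes\Lambda,\qquad h_G\mapsto c_1(\mathcal L_G).
\]
In particular, $\LL^*\otimes_\Z H^*(X_M;\Z)\simeq MU^*(X_M)$ if $r\leq4$.
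\end{theo}

\begin{theo}\label{intro3}(Theorem \ref{thm:counter})
For every $r\geq 9$, there is a matroid $M$ of rank $r$, realizable over $\C$, such that the $\LL^*$-algebra $MU^*(X_M)$ is not isomorphic to $\LL^*\otimes_\Z H$ for any ring $H$. The same is true of its localization at $2$.
\end{theo}

Theorem \ref{intro2} includes the torsion in $H^*(X_M;\Z)$, which already occurs in rank three (Proposition \ref{prop:torsion}). We do not know whether any odd prime has to be inverted; see Remark \ref{rmk:open}.

For singular cohomology, Franz described the cohomology ring of any smooth toric variety as a Tor algebra with a twisted product, and removed the twist when $2$ is invertible \cite{Franz}. Formula \eqref{eq:star} has the same shape as his, and our use of $E_2$-structures parallels his use of homotopy Gerstenhaber algebras. What allows us to treat all oriented theories is that the stabilizers of the orbits of $X_M$ are embedded in one another by diagonal maps. This is also the mechanism behind the coordinatewise substitution of \cite{BEST}. Another spectrum attached to the Bergman fan, the $K$-theory spectrum of its monoid scheme, has recently been studied by Haesemeyer and Weibel \cite{HW}.

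Section \ref{s:recall} collects the background. In Section \ref{s:oriented}, we construct the Chow spectrum and prove Theorem \ref{intro1}. Theorems \ref{intro2} and \ref{intro3} are proved in Section \ref{s:MU}.

\section{Recollection of Bergman fans and ring spectra}\label{s:recall}

In Section \ref{ss:fans}, we recall the equivariant topology of $X_M$. In Section \ref{ss:spectra}, we list the facts about ring spectra that we use.

\subsection{Bergman fans and piecewise polynomials}\label{ss:fans}

The \textbf{Bergman fan} $\Sigma_M$ is a unimodular fan for the lattice $\Z^E/\Z(1,\dots,1)$. It has a cone $\sigma$ for each flag of flats
\[
\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k=E,
\]
spanned by the indicator vectors of $F_1,\dots,F_{k-1}$. Let $I_\sigma=\{1<\dots<k\}$. We also write $\sigma\colon E\to I_\sigma$ for the surjection sending $F_i\setminus F_{i-1}$ to $i$, so that $\sigma^\perp=\ker(\Z^E\to\Z^{I_\sigma})$. A face $\tau$ of $\sigma$ determines an order-preserving surjection $I_\sigma\to I_\tau$.

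The torus $T=(\C^*)^E$ acts on $X_M$. The orbit of $\sigma$ has stabilizer $T_\sigma=(\C^*)^{I_\sigma}$. The projections of the affine charts onto their closed orbits $T/T_\sigma$ are equivariant homotopy equivalences, and they are compatible with passing to faces. The Borel construction is therefore
\begin{equation}\label{eq:borel}
(X_M)_{hT}\simeq\operatorname*{hocolim}_\sigma\ (\CP^\infty)^{I_\sigma}
\end{equation}
as a space over $BT=(\CP^\infty)^E$.

\begin{lem}\label{lem:SR}
The diagram $\sigma\mapsto\Z[t_i:i\in I_\sigma]$ has no higher derived limits. Its limit is
\[
A_M=\Z[x_F: F\text{ a non-empty flat}]/\langle x_Fx_G: F,G\text{ incomparable}\rangle .
\]
\end{lem}
\begin{proof}
Change variables by $t_i=-\sum_{j\geq i}x_{F_j}$. Passing to a face then sets the variables of the omitted flats to zero. The diagram splits as a sum over monomials. The summand of a monomial is $\Z$ on the cones containing its support $\tau$ and is zero elsewhere. It is right Kan extended from the single object $\tau$, so its derived limit is $\Z$.
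\end{proof}

Thus $A_M=H_T^*(X_M;\Z)$. We choose the sign of the generator $t\in H^2(B\C^*)$ so that $x_F$ is the class of the toric divisor of $F$ when $F\neq E$. The \textbf{simplicial generator}
\[
h_G=-\sum_{F\supseteq G}x_F
\]
restricts to $t_{\max\sigma(G)}$ on the cone $\sigma$. It is the first Chern class of an equivariant line bundle $\mathcal L_G$. The generator $t_e$ of $H^*(BT)$ maps to $h_{\cl\{e\}}$. By \cite{FY}, the quotient $A_M/\langle t_e:e\in E\rangle$ is $\CH^*(X_M)$, and it is a free abelian group of finite rank.

\subsection{Graded ring spectra}\label{ss:spectra}

We work in the symmetric monoidal $\infty$-category of $\Z$-graded spectra $Y=(Y_w)$, and call $w$ the \textbf{weight}. We set $Y(k)_w=Y_{w-k}$. Limits, colimits and tensor products of spectra are always derived. A \textbf{complex oriented cohomology theory} is a homotopy commutative ring spectrum $\EE$ with a homotopy ring map $MU\to\EE$.

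The Thom spectrum of $BU\times\Z$ is a graded $E_\infty$-ring $\MUP$ with $\MUP_w=\Sigma^{2w}MU$. For a space $Y$, the graded $E_\infty$-ring $\MUP^Y$ has
\[
\pi_i(\MUP^Y)_w=MU^{2w-i}(Y).
\]
Let $u\in\pi_2\MUP_1$ be the invertible class corresponding to $1$.

We use two general facts about $E_2$-rings.
\begin{enumerate}
\item[(F1)] An $E_2$-map $P\to B$ between $E_\infty$-rings makes $B\otimes_P-$ a monoidal functor on modules, compatibly with composition \cite[Sections 4.8.5 and 5.1.4]{HA}. This functor need not preserve the symmetry. It does so if the map is $E_\infty$.
\item[(F2)] Let $\Ind$ be the functor of derived indecomposables on augmented $E_2$-rings. It preserves colimits and sends the free algebra on $C$ to $C$. The two-fold bar construction of $P$ is $\Sph\oplus\Sigma^2\Ind(P)$; see \cite[Theorem 1.3]{BM} and \cite[Section 13]{GKRW}.
\end{enumerate}

\section{Complex oriented cohomology rings of $X_M$}\label{s:oriented}

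In Section \ref{ss:chow}, we define the Chow spectrum. In Section \ref{ss:E2}, we map polynomial rings over $\Sph$ to the cobordism of classifying spaces of tori, compatibly with diagonals. In Section \ref{ss:iso}, we glue these maps to prove Theorem \ref{thm:main}.

\subsection{The Chow spectrum}\label{ss:chow}

For a finite set $I$, let
\[
P(I)=\Sph[t_i:i\in I]=\Sigma^\infty_+\mathbb N^I .
\]
This is a graded $E_\infty$-ring in which $t_i$ has degree $0$ and weight $1$. It is augmented by $t_i\mapsto0$ and is covariant in $I$.

\begin{defn}
Let $P_M=\lim_\sigma P(I_\sigma)$, which is an algebra over $P(E)$. For $e\in E$, let $K_e=P_M\otimes_{P(\{e\})}\Sph$. The \textbf{Chow spectrum} of $M$ is the graded $E_\infty$-ring
\[
\R_M=P_M\otimes_{P(E)}\Sph=\bigotimes_{e\in E}K_e,
\]
where the last tensor product is over $P_M$. For a complex oriented theory $\EE$, we set
\[
\R^n_\EE(M)=\bigoplus_w\EE_{2w-n}(\R_{M,w}).
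\]
\end{defn}

The limit defining $P_M$ is finite, so Lemma \ref{lem:SR} shows that $P_M$ has homology $A_M$, concentrated in degree zero. Hence $P_M$ and $\R_M$ are connective, and
\[
\pi_0P_M=A_M,\qquad \pi_0\R_M=\CH^*(X_M),\qquad H_i(\R_M)=\Tor_i^{\Z[t_e:e\in E]}(A_M,\Z).
\]
There is a cofiber sequence
\[
P_M(1)\xrightarrow{t_e}P_M\xrightarrow{\eta_e}K_e\xrightarrow{\beta_e}\Sigma P_M(1).
\]
Put $\partial_e=\eta_e\beta_e$, and let it act on $\R_M$ through the factor $K_e$. It lowers both the homological degree and the weight by one.

\begin{lem}\label{lem:der}
The $\partial_e$ are $A_M$-linear derivations of $\R^*_\EE(M)$. They anticommute and have square zero.
\end{lem}
\begin{proof}
They are maps of $P_M$-modules of odd degree acting on different tensor factors, and $\beta_e\eta_e=0$. It remains to check the Leibniz rule, and we may do so for the $P(\{e\})$-algebra $K=\Sph$. The module $K\otimes K$ has cells of weights $0,1,1,2$, while $\Sigma K(1)$ is concentrated in weight $1$. A module map $K\otimes K\to\Sigma K(1)$ is thus determined up to homotopy by its restrictions to the two factors. Both $\partial\mu$ and $\mu(\partial\otimes1+1\otimes\partial)$ restrict to $\partial$ on each factor.
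\end{proof}

\subsection{A coherent choice of Chern classes}\label{ss:E2}

Let $B(I)=\MUP^{(\CP^\infty)^I}$. It is covariant in $I$, and its homotopy is concentrated in even degrees. Let $t_i\in\pi_0B(I)_1$ be the first Chern class from the $i$th factor. Let $\Delta$ be the category of non-empty finite totally ordered sets.

\begin{prop}\label{prop:E2}
There is a natural transformation $\phi\colon P\to B$, of functors from $\Delta$ to graded $E_2$-rings, with $\phi(t_i)=t_i$.
\end{prop}

For a single set $I$, such a map exists because $P(I)$ has even $E_2$-cells, an observation that goes back to Lurie \cite{Rot}. The content of the proposition is the naturality.

\begin{proof}
We first build $P$ by attaching cells in the category of functors. We construct $\Sph=P^{(0)}\to P^{(1)}\to\dots\to P$ so that $P^{(w)}\to P$ is an equivalence in weights at most $w$. Given $P^{(w-1)}$, let $C_w$ be the cofiber of $P^{(w-1)}_w\to P_w$, placed in weight $w$. Let $P^{(w)}$ be the pushout of $E_2$-rings
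\[
\Sph\longleftarrow\mathrm{Free}_{E_2}(\Sigma^{-1}C_w)\longrightarrow P^{(w-1)} .
\]
In weights at most $w$, this pushout only cones off $\Sigma^{-1}C_w$, so it has the required property. By (F2), we have $C_w=\Ind(P)_w$.

The bar construction of $P(I)$ has as its homology an exterior algebra on generators of degree $1$ and weight $1$. The bar spectral sequence for the two-fold bar construction thus starts from a divided power algebra on generators of degree $2$ and weight $1$, and collapses. By (F2), $C_w(I)$ is a finite sum of spheres of dimension $2w-2$.

We claim that the cosimplicial abelian group $N=H_{2w-2}(C_w)$ is projective. The ring $P(I)$, and hence $N(I)$, is functorial for \emph{partially defined} maps of sets: send $t_i$ to zero if the map is undefined at $i$. Also $N(\emptyset)=0$, as $w\geq1$. Let $s\colon\{0,\dots,n\}\dashrightarrow\{0,\dots,n-1\}$ be given by $i\mapsto i-1$ and undefined at $0$. The coface maps satisfy $sd^0=\mathrm{id}$ and $sd^i=d^{i-1}s$ for $i\geq1$, so $s$ contracts the cochain complex of $N$. The normalized complex is then an acyclic complex of finitely generated free groups. It is a direct sum of complexes $\Z\xrightarrow{\,1\,}\Z$, each of which is projective. The claim follows from the Dold--Kan correspondence.

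By the Eilenberg swindle, $N$ becomes a sum of representable functors $\Z[\Delta(J,-)]$ after adding another such sum. By the Hurewicz theorem, $C_w$ is therefore a retract of a sum of functors $\Sigma^{2w-2}\Sigma^\infty_+\Delta(J,-)$. The obstruction to extending a map $P^{(w-1)}\to B$ over $P^{(w)}$ is a homotopy class of maps $\Sigma^{-1}C_w\to B_w$. It lies in a retract of a product of the groups
\[
\pi_{2w-3}B(J)_w=0 .
\]
So every such map extends. For $w=1$, the functor $C_1(I)=\Sigma^\infty_+I$ is represented by the one-point set, and we choose the extension given by the class $t$.
\end{proof}

\subsection{The isomorphism and its consequences}\label{ss:iso}

\begin{theo}\label{thm:main}
There is an integer $c$ with the following property. For every loopless matroid $M$ on an ordered ground set and every complex oriented theory $\EE$, there is an isomorphism of $\EE^*(\mathrm{pt})$-modules
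\[
\Phi\colon\R^*_\EE(M)\to\EE^*(X_M),
\]
natural in $\EE$, such that $\Phi(h_G)=c_1(\mathcal L_G)$ and $\Phi(a*b)=\Phi(a)\Phi(b)$ for the product \eqref{eq:star}.
\end{theo}

\begin{proof}
Let $B_M=\lim_\sigma B(I_\sigma)$. By \eqref{eq:borel}, this is $\MUP^{(X_M)_{hT}}$. Put $L_e=B_M\otimes_{B(\{e\})}\MUP$. If $Y'\to Y$ is a principal circle bundle, the Gysin sequence shows that
\[
\MUP^Y\otimes_{\MUP^{\CP^\infty}}\MUP\to\MUP^{Y'}
\]
is an equivalence. Applying this once for each $e\in E$ gives an equivalence of $E_\infty$-algebras over $B_M$,
\[
\bigotimes_{e\in E}L_e\simeq\MUP^{X_M}.
\]
Proposition \ref{prop:E2} gives an $E_2$-map $\phi\colon P_M\to B_M$, and (F1) gives a monoidal functor $\mathcal F=B_M\otimes_{P_M}-$. We will compare $\mathcal F(\R_M)$ with $\bigotimes L_e$.

For a non-empty subset $S\subseteq E$, write $P_S$ and $B_S$ for the rings of the Boolean matroid on $S$. A cone $\sigma$ of $\Sigma_M$ restricts to the cone $S\to\sigma(S)$ of that matroid, and the inclusion $\sigma(S)\subseteq I_\sigma$ is a morphism of $\Delta$. The naturality of $\phi$ gives commutative diagrams of $E_2$-rings
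\begin{equation}\label{eq:restrict}
\begin{CD}
P_{\{e\}}@>>>P_{\{e,f\}}@>>>P_M\\
@VVV @VVV @VVV\\
B_{\{e\}}@>>>B_{\{e,f\}}@>>>B_M
\end{CD}
\end{equation}
whose horizontal maps are $E_\infty$. The simplicial generator of the flat $\{e,f\}$ maps to $h_{ef}$.

\smallskip
\emph{Step 1: one factor.} Suppose that $E=\{e\}$. Both $\mathcal F(K_e)$ and $L_e=\MUP$ are the cofiber of $t_e$ on $B_{\{e\}}$, so there is a module equivalence between them that preserves the units. This gives two unital products on $L_e$. Besides the unit cell, $L_e\otimes L_e$ has two cells of degree and weight $1$, and one cell of degree and weight $2$. The products agree on the unit cell, and
\[
\pi_1\MUP_1=MU^1(\mathrm{pt})=0,\qquad\pi_2\MUP_2=MU^2(\mathrm{pt})=0 .
\]
Hence they are homotopic. For general $M$, base change along \eqref{eq:restrict} identifies $\mathcal F(K_e)$ with $L_e$ as a homotopy ring. Tensoring these identifications gives $\mathcal F(\R_M)\simeq\MUP^{X_M}$ as $B_M$-modules.

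\smallskip
\emph{Step 2: two factors.} Let $\gamma\colon K_f\otimes K_e\to K_e\otimes K_f$ and $\gamma'\colon L_f\otimes L_e\to L_e\otimes L_f$ be the symmetries, for $e<f$. Suppose that $M$ is the Boolean matroid on $\{e,f\}$. Then $X_M=\mathbb P^1$ and $L_e\otimes L_f=\MUP^{\mathbb P^1}$. The difference $\gamma'-\mathcal F(\gamma)$ vanishes on the unit cell. Since $MU^1(\mathbb P^1)=0$, it factors through the projection $\mathcal F(\beta_f\otimes\beta_e)$ onto the top cell, by an element of
\[
\pi_2(\MUP^{\mathbb P^1})_2=MU^2(\mathbb P^1)=\Z\cdot u\,\phi(h_{ef}).
\]
Here the generator can be identified in singular cohomology, since $MU^2(\mathbb P^1)=H^2(\mathbb P^1)$. So there is an integer $c$ such that
\begin{equation}\label{eq:braid}
\gamma'=\mathcal F(\gamma)\circ\big(1+c\,u\,\mathcal F(h_{ef}\,\partial_f\otimes\partial_e)\big).
\end{equation}
Base change along the horizontal maps of \eqref{eq:restrict} preserves symmetries. Therefore \eqref{eq:braid} holds for all $M$ and all $e<f$, with the same $c$.

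The product on $\bigotimes L_e$ is a shuffle followed by the products of the factors. The shuffle is a composite of adjacent transpositions. For each pair $e<f$, it moves the second copy of $L_e$ past the first copy of $L_f$ exactly once. Substitute \eqref{eq:braid} for each transposition, and use the naturality of the symmetry of $P_M$-modules to move the correction terms to the start. These terms commute with one another. By Step 1, the cup product on $\mathcal F(\R_M)\simeq\MUP^{X_M}$ is
\begin{equation}\label{eq:product}
\mathcal F(\mu)\circ\prod_{e<f}\big(1+c\,u\,\mathcal F(h_{ef}\,\partial_f\otimes\partial_e)\big).
\end{equation}

\smallskip
\emph{Step 3: the natural map $\MUP\otimes\R_M\to\mathcal F(\R_M)$ is an equivalence.} Tensor products commute with finite limits, so this map is the limit over $\sigma$ of the maps
\[
\MUP\otimes Y\to B(I_\sigma)\otimes_{P(I_\sigma)}Y,\qquad Y=\bigotimes_{e\in E}P(I_\sigma)/t_{\sigma(e)} .
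\]
The displayed map is natural in the $P(I_\sigma)$-module $Y$. It is an equivalence for the module $\Sph=\bigotimes_iP(I_\sigma)/t_i$, because the $t_i$ form a regular sequence in $\pi_*B(I_\sigma)$ with quotient $\pi_*\MUP$. Since $\sigma\colon E\to I_\sigma$ is surjective, our module $Y$ is obtained from $\Sph$ by taking finitely many weight shifts and cofibers. This proves the claim.

\smallskip
\emph{Step 4: conclusion.} The space $X_M$ has the homotopy type of a finite complex. Taking weight zero in Step 3 therefore gives an equivalence of $MU$-modules
\[
MU\otimes\bigoplus_w\Sigma^{-2w}\R_{M,w}\simeq MU\otimes\Sph^{X_M}.
\]
The unit map $\R_M\to\mathcal F(\R_M)$ is compatible with tensor products, so by \eqref{eq:product} this equivalence carries \eqref{eq:star} to the cup product. A map of $MU$-modules $MU\otimes Y\to MU\otimes Y'$ induces a map $\EE\otimes Y\to\EE\otimes Y'$, compatibly up to homotopy with composition and tensor products. This defines the multiplicative isomorphism $\Phi$ for every $\EE$.

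Finally, $\phi(h_G)$ and the equivariant class $c_1(\mathcal L_G)$ both restrict to $t_{\max\sigma(G)}$ on each $BT_\sigma$. By Lemma \ref{lem:SR}, the singular cohomology of $(X_M)_{hT}$ is even and injects into that of $\coprod_\sigma BT_\sigma$. The Atiyah--Hirzebruch spectral sequences collapse, so restriction is injective in complex cobordism as well. Hence $\Phi(h_G)=c_1(\mathcal L_G)$.
\end{proof}

\begin{cor}\label{cor:untwist}
If $2$ is invertible in $\EE^*(\mathrm{pt})$, there is an isomorphism of graded algebras $(\R^*_\EE(M),\mu)\simeq\EE^*(X_M)$ sending $h_G$ to $c_1(\mathcal L_G)$.
\end{cor}
\begin{proof}
Let $V=\R_\EE^*(M)$. By Lemma \ref{lem:der}, the operators $\partial_e\otimes1$ and $1\otimes\partial_e$ make $V\otimes_{A_M}V$ a module over an exterior algebra over $A_M$. For a sum of quadratic monomials in an exterior algebra, put $\exp(\sum\omega_j)=\prod(1+\omega_j)$. Define
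\[
\Theta=\exp\Big(-\frac c2\sum_{e<f}h_{ef}\,\partial_f\partial_e\Big),\qquad
\omega=\frac c2\sum_{e\neq f}h_{ef}\,\partial_e\otimes\partial_f .
\]
The automorphism $\Theta$ of $V$ preserves the cohomological degree and fixes each $h_G$. The Leibniz rule gives
\[
\Theta(a*b)=\mu\exp(\omega)(\Theta a\otimes\Theta b).
\]
By Theorem \ref{thm:main}, the product $\mu\exp(\omega)$ is graded commutative. So is $\mu$, and exchanging the tensor factors changes $\omega$ to $-\omega$. Thus $\mu\exp(\omega)=\mu\exp(-\omega)$, and so $\mu\exp(2\omega)=\mu$. The term $\omega^{[k]}$ of exterior degree $2k$ in $\exp(\omega)$ lowers the weight by $k$. It follows that $2^k\mu\,\omega^{[k]}=0$ for $k>0$. Hence $\mu\exp(\omega)=\mu$, and $\Phi\Theta^{-1}$ is the required isomorphism.
\end{proof}

We now check that Theorem \ref{thm:main} contains the theorem of Gandhi and Partida.

\begin{cor}\label{cor:GP}
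The map $\Omega^*(X_M)\to MU^{2*}(X_M)$ is injective, and $\Phi$ restricts to the isomorphism \eqref{eq:GP}.
\end{cor}
\begin{proof}
The $\partial_e$ vanish on $\pi_0\R_M$, so $\LL^*\otimes\CH^*(X_M)\to\R^*_{MU}(M)$ is multiplicative for the product $*$. It is injective because it is rationally injective and its source is torsion free. Thus $\Phi$ identifies $\LL^*\otimes\CH^*(X_M)$ with the subalgebra $S\subseteq MU^*(X_M)$ generated by the $c_1(\mathcal L_G)$. The $\LL^*$-module $\Omega^*(X_M)$ is generated by any homogeneous lifts of a basis of $\CH^*(X_M)$ \cite[Lemma 5.1]{GP}. Choose these lifts to be integer polynomials in the $c_1(\mathcal L_G)$. They map to a basis of $S$, so $\Omega^*(X_M)\simeq S$.
\end{proof}

\section{Complex cobordism ring of $X_M$}\label{s:MU}

In Section \ref{ss:large}, we use the weight grading to prove Theorem \ref{intro2}. In Section \ref{ss:torsion}, we construct a torsion class in rank three. In Section \ref{ss:counter}, we use four copies of this class to prove Theorem \ref{intro3}.

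\subsection{The isomorphism away from small primes}\label{ss:large}

We begin with a vanishing statement. The lower bound in it appears, with rational coefficients, in \cite{Binder}.

\begin{lem}\label{lem:range}
Let $M$ be simple of rank $r$, and let $w>0$. Then $H_i(\R_{M,w})=0$ unless $w-r+1\leq i\leq w-1$, and $H_{w-1}(\R_{M,w})$ is free.
\end{lem}
\begin{proof}
We have $\R_M=\lim_\sigma\big(P(I_\sigma)\otimes_{P(E)}\Sph\big)$. Let $k$ be $\Z$ or $\F_p$. By the Koszul complex, the weight $w$ part of the term indexed by $\sigma$ has $k$-homology $\bigwedge^w\sigma^\perp\otimes k$, concentrated in degree $w$. Hence
\[
H_{w-j}(\R_{M,w};k)={\lim}^{j}_\sigma\ \textstyle\bigwedge^w\sigma^\perp\otimes k .
\]
This vanishes for $j<0$. It vanishes for $j>r-1$ because the fan has dimension $r-1$. Since $M$ is simple, for each $e$ there is a cone with $\sigma^\perp\subseteq\Z^{E\setminus e}$. The group for $j=0$ is therefore contained in $\bigcap_e\bigwedge^wk^{E\setminus e}=0$. By the universal coefficient theorem, the finitely generated group $H_{w-1}(\R_{M,w})$ has no torsion.
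\end{proof}

\begin{theo}\label{thm:large}
Let $M$ be a loopless matroid of rank $r$, and let $\Lambda=\Z[1/p: p\text{ prime},\ p<r/2]$. There is an isomorphism of graded $\LL^*$-algebras $\LL^*\otimes H^*(X_M;\Lambda)\simeq MU^*(X_M)\otimes\Lambda$ sending $h_G$ to $c_1(\mathcal L_G)$.
\end{theo}
\begin{proof}
The variety $X_M$ is the product of a torus with the toric variety of the simplification of $M$. The cobordism ring of a torus is an exterior algebra over $\LL^*$. We may therefore assume that $M$ is simple.

Let $\EE$ be the localization of $MU$ with $\pi_0\EE=\Lambda$, and let $m=\max(1,\lfloor(r-1)/2\rfloor)$. As in Quillen's construction of $BP$ \cite{Quillen}, a change of orientation defines a homotopy ring map $\epsilon\colon\EE\to\EE$. We use the truncated logarithm
\[
t\mapsto\sum_{k=1}^m\frac{[\CP^{k-1}]}{k}\,t^k .
\]
In this coordinate the formal group law is additive through degree $m$. Thus $\epsilon$ is the identity on $\pi_0\EE$ and is zero on $\pi_k\EE$ for $0<k<2m$. In particular, it is zero for $0<k\leq r-3$.

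The map $\epsilon$ acts on the spectral sequence $H_i(\R_{M,w})\otimes\pi_k\EE\Rightarrow\EE_{i+k}(\R_{M,w})$. Its edge map
\[
\theta\colon\EE_i(\R_{M,w})\to H_i(\R_{M,w};\Lambda)
\]
satisfies $\theta\epsilon=\theta$. Let $w>0$. By Lemma \ref{lem:range}, a differential leaving the row $k=0$ can only end in a row with $0<k\leq r-3$. It commutes with $\epsilon$, so it vanishes. Hence $\theta$ is surjective. If $i\leq w-2$, then $\ker\theta$ is filtered by subquotients of the same rows, so $\epsilon^r$ annihilates $\ker\theta$. For $w=0$, we have $\R_{M,0}=\Sph$.

Say that $\EE_i(\R_{M,w})$ has \emph{depth} $w-i$. Let $J\subseteq\R^*_\EE(M)$ be the image of $\epsilon^r$, and let $J_d$ be its part of depth $d$. We have shown that $\theta$ maps $J_d$ onto the homology of depth $d$ for $d\geq1$, and does so bijectively for $d\geq2$. The homology of depth $1$ is free by Lemma \ref{lem:range}. So we can choose a graded $\Lambda$-submodule $J_1'\subseteq J_1$ that maps isomorphically onto it.

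The map $\epsilon$ preserves $\mu$ and commutes with $h_{ef}$ and $\partial_e$, so $J$ is closed under $*$. The product $\mu$ adds depths, $\partial_e$ preserves depth, and $h_{ef}$ raises it by one. The $*$-product of two elements of $J$ of positive depth thus lies in $\bigoplus_{d\geq2}J_d$. It follows that
\[
J'=\Lambda\oplus J_1'\oplus\bigoplus_{d\geq2}J_d
\]
is a subring, and that $\theta$ maps it isomorphically onto $(H_*(\R_M;\Lambda),*)$. It contains each $h_G$, because $\theta$ is bijective for $i=0$.

Apply Theorem \ref{thm:main} to $\EE$ and to $H\Lambda$. The subring $J'$ becomes a graded ring section of $\EE^*(X_M)\to H^*(X_M;\Lambda)$. The Atiyah--Hirzebruch spectral sequence for $\EE^*(X_M)$ therefore collapses. The $\LL^*$-linear extension of the section is an isomorphism on associated graded modules, and hence is an isomorphism.
\end{proof}

\subsection{Torsion in rank three}\label{ss:torsion}

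Let $M_0$ be the matroid of the reflection arrangement of $G(4,1,3)$. Its elements are the fifteen linear forms
\[
z_1,\quad z_2,\quad z_3,\quad a_\zeta=z_1-\zeta z_2,\quad b_\zeta=z_2-\zeta z_3,\quad d_\zeta=z_1-\zeta z_3\qquad(\zeta^4=1).
\]
Write $X_0=X_{M_0}$. We call the elements of $M_0$ \emph{points} and its flats of rank two \emph{lines}. The calculation below is modeled on the cross-ratios in the Tutte group of Dress and Wenzel \cite{DW}.

\begin{prop}\label{prop:torsion}
We have $H^1(X_0;\F_2)=0$. There is a class $y\in H^5(X_0;\Z)$ with $2y=0$ whose reduction modulo $2$ is non-zero.
\end{prop}
\begin{proof}
Filter $X_0$ by the codimension of its orbits. The first page of the resulting spectral sequence is the sum of the complexes
\[
\textstyle\bigwedge^w0^\perp\to\bigoplus_{\dim\rho=1}\bigwedge^{w-1}\rho^\perp\to\bigoplus_{\dim\sigma=2}\bigwedge^{w-2}\sigma^\perp,
\]
in cohomological degrees $w$, $w+1$ and $w+2$. The differentials are residue maps, that is, contractions with ray generators. As in Lemma \ref{lem:range}, the first map is injective for $w>0$, with coefficients in $\Z$ or $\F_2$. So there are no further differentials, and $H^1(X_0;\F_2)=0$. If $\Gamma$ is the cokernel of the second map for $w=3$, we obtain compatible inclusions
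\[
\Gamma\subseteq H^5(X_0;\Z),\qquad\Gamma/2\subseteq H^5(X_0;\F_2).
\]

We write characters as Laurent monomials of degree zero in the points. A maximal cone $\sigma$ is a point $e$ on a line $F$. For $\lambda\in\sigma^\perp$, let $\langle\lambda\rangle_{e,F}$ be its class in $\Gamma$. The following relations hold.
\begin{enumerate}
\item[(R1)] If $\lambda$ is orthogonal to every maximal cone containing a ray $\rho$, then it has the same class at all of these cones.
\item[(R2)] If $e,f,k$ are distinct points of $F$, then $\langle f/k\rangle_{e,F}+\langle k/e\rangle_{f,F}+\langle e/f\rangle_{k,F}=0$.
\end{enumerate}
Relation (R1) is the boundary of $(f/f')\wedge\lambda$ at $\rho$. Here $f,f'$ are two points of $\rho$ if $\rho$ is a line, and are further points on two lines through $\rho$ if $\rho$ is a point. Relation (R2) is the boundary of $(e/k)\wedge(f/k)$ at $F$.

For distinct points $e,f,k,l$ of a line $F$, define
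\[
[e,f;k,l]=\langle k/l\rangle_{e,F}-\langle k/l\rangle_{f,F}.
\]
This is antisymmetric in $k$ and $l$, and (R2) gives
\begin{equation}\label{eq:cross}
[e,f;k,l]=[k,l;e,f],\qquad[e,f;k,l]+[e,k;l,f]+[e,l;f,k]=0 .
\end{equation}
For a point $q\notin F$, applying (R1) at $e$, $q\vee e$, $f$ and $q\vee f$ gives
\[
[e,f;k,l]=\langle k/l\rangle_{q,\,q\vee e}-\langle k/l\rangle_{q,\,q\vee f}.
\]
By (R1) at $q$, the right side depends only on the four lines joining $q$ to $e,f,k,l$. So the symbol is invariant under projection from $q$.

Projection from $b_\xi$ sends $z_1,z_2,a_\zeta$ to $z_1,z_3,d_{\zeta\xi}$. Projecting back from $b_1$, we see that the symbol is invariant under the permutation that fixes $z_1$ and $z_2$ and sends $a_\zeta$ to $a_{\zeta\xi}$. Put $y_1=0$ and $y_\zeta=[a_\zeta,a_1;z_1,z_2]$ for $\zeta\neq1$. Invariance gives $y_{\zeta\xi}-y_\xi=y_\zeta$.

Now take $(e,f,k,l)=(z_1,z_2,a_{-1},a_1)$ in \eqref{eq:cross}. The permutation for $\xi=-1$ exchanges $k$ and $l$, so $[e,l;f,k]=[e,k;f,l]=-[e,k;l,f]$. Hence $y_{-1}=0$. With $\mathrm i=\sqrt{-1}$, the class $y=y_{\mathrm i}$ satisfies $2y=0$.

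It remains to show that $y\notin2\Gamma$. The wonderful surface of the arrangement is defined over $\mathbb Q(\mathrm i)$. Its boundary has a rational curve for each ray $\rho$ and a node for each maximal cone $\sigma$. A character $\lambda\in\sigma^\perp$ is a rational function that is invertible at the node of $\sigma$, and we evaluate it there. Up to sign, the boundary of $\lambda\wedge\lambda'\in\bigwedge^2\rho^\perp$ evaluates to the product of the tame symbols of $\lambda$ and $\lambda'$ on the curve of $\rho$. This product is $1$ by Weil reciprocity. We obtain a homomorphism
\[
\Gamma\to\mathbb Q(\mathrm i)^*/\{\pm1\},\qquad y\mapsto\mathrm i .
\]
Neither $\mathrm i$ nor $-\mathrm i$ is a square in $\mathbb Q(\mathrm i)$, so $y\notin2\Gamma$.
\end{proof}

\subsection{Failure of the integral isomorphism}\label{ss:counter}

In this subsection, $MU$ is localized at $2$. Let $v=[\CP^1]$, which generates the part of the Lazard ring in real dimension two. We write $\bar a$ for the image of a cobordism class $a$ in cohomology with $\F_2$-coefficients.

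We use the following facts from \cite[Theorem 2.12 and Proposition 3.14]{Strickland}. The spectrum $MU/2$ is an associative ring in the homotopy category of $MU$-modules. In particular, the image of $MU^*(Y)$ in $(MU/2)^*(Y)$ is central. The Bockstein $\beta$ is a derivation, and
\begin{equation}\label{eq:comm}
ab+ba=v\,\beta(a)\beta(b)\qquad\text{for all }a,b\in(MU/2)^*(Y).
\end{equation}

By Theorem \ref{thm:large}, the class $y$ of Proposition \ref{prop:torsion} lifts to a class $\tau\in MU^5(X_0)$ with $2\tau=0$. Let $\tau_1,\dots,\tau_4$ be its pullbacks to $X_0^4$.

\begin{lem}\label{lem:plucker}
There are classes $\alpha_{jk}\in MU^9(X_0^4)$, pulled back from the product of the $j$th and $k$th factors, such that
\[
\alpha_{12}\alpha_{34}+\alpha_{13}\alpha_{24}+\alpha_{14}\alpha_{23}\equiv v\,\tau_1\tau_2\tau_3\tau_4\pmod 2 .
\]
\end{lem}
\begin{proof}
Let $\delta\colon(MU/2)^*\to MU^{*+1}$ be the connecting map, whose reduction is $\beta$. Choose $s\in(MU/2)^4(X_0)$ with $\delta s=\tau$, let $s_1,\dots,s_4$ be its pullbacks, and set $\alpha_{jk}=\delta(s_js_k)$. This class reduces to $\tau_js_k+\tau_ks_j$. The left side of the congruence thus reduces to
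\[
\tau_1\tau_2(s_3s_4+s_4s_3)+\tau_1\tau_3(s_2s_4+s_4s_2)+\tau_1\tau_4(s_2s_3+s_3s_2),
\]
since each term containing $s_1$ occurs twice. By \eqref{eq:comm}, this equals $3v\,\tau_1\tau_2\tau_3\tau_4$. The lemma follows because $MU^*(X_0^4)/2$ injects into $(MU/2)^*(X_0^4)$.
\end{proof}

\begin{theo}\label{thm:counter}
Let $r\geq9$. Let $M$ be the direct sum of $r-9$ coloops with the parallel connection of four copies of $M_0$ along $z_3$. Then $M$ has rank $r$ and is realizable over $\C$. The $\LL^*$-algebra $MU^*(X_M)$, localized at $2$ or not, is not isomorphic to $\LL^*\otimes_\Z H$ for any ring $H$.
\end{theo}
\begin{proof}
It suffices to prove the localized statement. We first find a map $g\colon X_M\to X_0^4$ such that $g^*$ is a split injection of $H^*(X_0^4;\F_2)$-modules.

Suppose that $r=9$. The matroid $M$ is realized by four copies of the forms of Section \ref{ss:torsion}, with separate variables $z_1,z_2$ and a common variable $z_3$. Restriction to the four copies is an isomorphism of lattices that maps each cone of $\Sigma_M$ into a cone of $\Sigma_{M_0}^4$. Setting $z_3=1$ shows that the projectivized complement of the arrangement is the product of four copies of that of $M_0$. The support of a Bergman fan is the tropicalization of this complement \cite{AK}, so the two fans have the same support. We obtain a proper birational map $g$ of smooth varieties, and the Gysin map $g_*$ splits $g^*$. Adding a coloop to a matroid $M'$ gives a projection onto $X_{M'}$ with a section, namely the toric divisor of the ground set of $M'$. So $g$ exists for all $r\geq9$.

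Suppose that $MU^*(X_M)=\LL^*\otimes H$. For $\lambda\in\LL^*$, let $\lambda_1\in\Z$ be the coefficient of $v$ in $\lambda$. Define an additive map
\[
D\colon MU^*(X_M)\to H^*(X_M;\F_2),\qquad D(\lambda\otimes x)=\lambda_1\cdot\overline{1\otimes x}.
\]
It satisfies
\[
D(ab)=D(a)\bar b+\bar aD(b),\qquad D(va)=\bar a,\qquad D(2a)=0 .
\]
Pull back the congruence of Lemma \ref{lem:plucker} along $g$, apply $D$, and then apply the splitting of $g^*$. We find that $\bar\tau_1\bar\tau_2\bar\tau_3\bar\tau_4$ lies in the ideal of $H^*(X_0^4;\F_2)$ generated by the $\bar\alpha_{jk}$.

By Proposition \ref{prop:torsion}, this product is non-zero of K\"unneth multidegree $(5,5,5,5)$. However, $H^1(X_0;\F_2)=0$. In every non-zero K\"unneth component of a multiple of $\bar\alpha_{jk}$, the degrees in the $j$th and $k$th factors therefore add up to $9$ or to at least $11$. No element of the ideal has a non-zero component of multidegree $(5,5,5,5)$, which is a contradiction.
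\end{proof}

\begin{rmk}\label{rmk:open}
The integral isomorphism $\LL^*\otimes H^*(X_M)\simeq MU^*(X_M)$ holds for all matroids of rank at most $4$ and fails for some matroid of each rank at least $9$. We have not decided the ranks from $5$ to $8$. The counterexample rests on the non-commutativity of $MU/2$, which has no analogue at odd primes, and we do not know whether inverting $2$ alone suffices in every rank. Finally, we have not computed the integer $c$, which may depend on the choices made in Proposition \ref{prop:E2}. None of the consequences of Theorem \ref{thm:main} given here uses its value.
\end{rmk}

\end{document}
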